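# The electrostatics of M-theory LLM geometries from the M2-brane theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the electrostatic description of the U(1) invariant half-BPS geometries asymptotic to AdS$_4\times$S$^7$ from protected correlators of $N$ M2-branes. For every Young diagram with at most $N$ rows of length $O(\sqrt N)$, we prove that the conducting disk problem with the corresponding fluxes has exactly one solution, and we exhibit a half-BPS operator that reproduces it. The norm of the operator is governed by the electrostatic energy, and its one-point functions generate the whole potential. All monopole bubbling contributions are included. The estimates are uniform in the diagram, so they extend to superstar-like singular configurations, which are in one-to-one correspondence with limit shapes. For the AdS$_4\times$S$^7$ superstar we obtain the shape and the norm in closed form.

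## 1 Introduction

Half-BPS configurations of eleven dimensional supergravity with $\mathbb R\times SO(3)\times SO(6)$ symmetry are governed by a Toda equation [1]. An extra U(1) isometry turns it into a problem in electrostatics [1, 2]. Donos and Simón [3] identified that problem at finite radius of curvature. For AdS$_4\times$S$^7$ asymptotics it consists of a semi-infinite line charge and a set of conducting disks, whose fluxes define a Young diagram. From the dipole moment they found the mass $M_4=J/(2L_4)$, where $J$ is the number of boxes, in agreement with the half-BPS spectrum [4]. They left the multi-disk problem unsolved, and asked how the shape of a continuous conductor is encoded in the dual state.

The mass is a single number, fixed by supersymmetry. More detailed comparisons exist in the plane wave limit, where the problem of [3] reduces to that of Lin and Maldacena [2, 5]. Asano et al. [6] recovered the Lin–Maldacena disks from localisation in the plane wave matrix model, neglecting instantons. Komatsu, Lee and Patel [7] showed that the localisation measure of the M2-brane theory in a fixed flux sector reduces to that of the matrix model in a scaling limit. Protected inner products in this limit are studied in [8]. As discussed in [7], a local operator does not sit in one flux sector, because of monopole bubbling.

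Here we work at finite radius, with $J$ of order $N^{3/2}$, and sum over all flux sectors. In suitable units the potential of [3] is

$$V=V_b+\frac14\int\frac{dq(\mathbf x')}{|\mathbf x-\mathbf x'|},\qquad V_b=r+\eta\log(r-\eta),\qquad r=\sqrt{\rho^2+\eta^2},\tag{1.1}$$

where $q$ is the normalised charge of the conductors. Fix $K>0$ and consider diagrams $2K\sqrt N\ge\lambda_1\ge\dots\ge\lambda_N\ge0$. The fluxes prescribe the distribution of $q$ in the depth $a=-\eta$ to be

$$\nu_\lambda=\frac1N\sum_{i=1}^N\delta_{\lambda_i/(2\sqrt N)}.\tag{1.2}$$

First, we show that for any probability measure $\nu$ on $[0,K]$, discrete or not, the boundary problem has exactly one solution with depth distribution $\nu$. It minimises

$$\mathcal E[q]=2\int V_b\,dq+\frac14I[q],\qquad I[q]=\iint\frac{dq\,dq'}{|\mathbf x-\mathbf x'|}.\tag{1.3}$$

We call the minimum $E(\nu)$.

Second, half-BPS operators are symmetric polynomials in $N$ variables. Let $\mathcal O_\lambda$ be the one given by the monomial symmetric polynomial $m_\lambda$, and let $\Phi$ be the protected vector multiplet scalar. We prove

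$$\log\langle\mathcal O_\lambda^\dagger\mathcal O_\lambda\rangle=\frac J2\log N-N^{3/2}\Big(E(\nu_\lambda)-\frac{\pi\sqrt2}{3}\Big)+O(N\log N),\tag{1.4}$$

and, in the normalised state created by $\mathcal O_\lambda$, for $\eta\ge\eta_0>0$,

$$\frac1{4N}\Big\langle\operatorname{Tr}\frac1{\sqrt{\rho^2+(\eta+\Phi/\sqrt N)^2}}\Big\rangle_\lambda=V(\rho,\eta)-V_b(\rho,\eta)+O\big(N^{-1/4}\sqrt{\log N}\big).\tag{1.5}$$

The constants depend only on $K$ and $\eta_0$, and not on the number of disks. The right hand side of (1.5) determines $V$ everywhere by harmonic continuation, and with it the metric and the four-form. The mass formula of [3] is its dipole term.

Third, when $\nu_\lambda$ tends to a continuous distribution, the operators reproduce the corresponding continuous conductor. This is the dictionary asked for in [3]. Coarse-graining of the disks in the plane wave limit was studied in [9].

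Our field theory input is the localisation formula of [10], in the Hilbert space form of [11]. The main new step is a bound on the sum over bubbling sectors, obtained by comparison with the Lieb–Liniger gas. We do not treat AdS$_7\times$S$^4$ asymptotics, and we take the relation between the boundary conditions and smoothness of the metric from [3].

## 2 Regular configurations

We use the conformal frame of [3] in which the line charge is $2\eta$, and measure $\rho$, $\eta$ and $V$ in units of $L_4^3/\sqrt2=\pi\ell_p^3\sqrt N/2$. The charge density of [3] is then $-\pi q$. A disk of $q$-mass $\nu_i$ carries $N\nu_i$ units of M2-brane flux. A segment of the axis of length $\delta a$ carries $2\sqrt N\,\delta a$ units of M5-brane flux. This gives (1.2). We write $\dot V=\rho\partial_\rho V$ and $V'=\partial_\eta V$. Constants $C$ depend only on $K$ and $\eta_0$.

Let $q$ be a compactly supported axisymmetric probability measure in $0\le a\le K$ with $I[q]<\infty$. We call it *admissible* if

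1. $V$ is non-decreasing in $\rho$;
2. for $q$-almost every point $(\rho,a)$, the potential is constant on the segment $(0,\rho]$ at that depth.

The regular configurations of [3] are admissible. Condition 1 holds because $\dot V$ is proportional to the radius of the 2-sphere times the squared radius of the 5-sphere. Condition 2 says that the disks are conductors. For the sign of $q$, note that $\dot V$ vanishes on a disk and is non-negative on both sides, so the jump in $\partial_\eta\dot V$ is non-negative. The surface density of $q$ therefore decreases with $\rho$. It vanishes at the rim, so it is non-negative.

### 2.1 The conducting disk problem at fixed fluxes

In the slab $0\le a\le K$ we have $V_b\ge\rho/2-C$. The functional $\mathcal E$ is lower semicontinuous and strictly convex [12]. Hence it has a unique minimiser $q_\nu$ among positive measures with depth distribution $\nu$, and $q_\nu$ is axisymmetric.

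**Uniqueness:** Let $q$ be admissible and let $\tilde q$ be a competitor of finite energy. Neither measure charges the axis, and $q$ sits where $V$ is smallest on each horizontal plane. Both terms in

$$\mathcal E[\tilde q]-\mathcal E[q]=2\int V\,d(\tilde q-q)+\frac14I[\tilde q-q]\tag{2.1}$$

are thus non-negative, and $q=q_\nu$. This holds for every $\nu$.

**Existence:** Let $\nu$ have finitely many atoms $a_i$. Call $P_i$ the plane $a=a_i$ and $S$ the support of $q_\nu$. The Gauss–Frostman conditions [12] give constants $V_i$ with

$$V\ge V_i\ \text{ on }P_i,\qquad V=V_i\ \text{ on }S\cap P_i.\tag{2.2}$$

There is no exceptional set, since a plane is not thin at any of its points. Average the inequality over the unit disk in $P_i$. A uniform unit charge on that disk has potential at most 2, so $V_i\le C$. Since $V\ge V_b$, the support lies in $\rho\le C$ for any number of planes. By the continuity principle, the potential of $q_\nu$ is continuous.

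We prove condition 1 by the method of moving planes. Let $\mathbf x^h$ be the reflection of $\mathbf x$ in the vertical plane $x_1=h>0$, and put $\omega(\mathbf x)=V(\mathbf x)-V(\mathbf x^h)$ for $x_1>h$. The line charge lies outside this half-space and $V_b$ is subharmonic. So $\omega$ is superharmonic except where $\mathbf x^h\in S$, and there $\omega\ge0$ by (2.2). Also $\omega=0$ on $x_1=h$, and $\liminf\omega\ge0$ at infinity because $\dot V_b=r+\eta\ge0$. The minimum principle gives

$$V(\mathbf x)\ge V(\mathbf x^h)\qquad(x_1>h>0),\tag{2.3}$$

which is condition 1. The set $\{V=V_i\}\cap P_i$ is therefore a disk, and condition 2 follows.

Near the rim, the part of $V-V_i$ even in $a-a_i$ solves the thin obstacle problem with zero obstacle. Such solutions are $C^{1,\alpha}$ up to the plane from either side [13]. The surface density is thus continuous there and vanishes at the rim. So every set of fluxes gives exactly one solution to the boundary problem of [3].

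### 2.2 Projection of the charges

As in [6], the field theory sees the charge projected on a diameter. Put $\zeta=a+is$ with $s=\rho\cos\varphi$, and let $m_*$ be the image of $q_\nu$ in the $\zeta$ plane. For measures in that plane define

$$\tilde{\mathcal E}[m]=\int U\,dm+\frac14\tilde I[m],\qquad U=-2\operatorname{Re}(\zeta\log2\zeta-\zeta),$$

$$\tilde I[m]=\int_0^\infty dt\iint e^{-t|a-a'|}\cos t(s-s')\,dm\,dm'.\tag{2.4}$$

The double integral is non-negative, also for signed measures. We will use $|\partial_sU|\le\pi$ and $U\ge|s|-C$.

The $\varphi$-average of $e^{its}$ is $J_0(t\rho)$, and that of the Coulomb kernel is $\int_0^\infty J_0(t\rho)J_0(t\rho')e^{-t|a-a'|}dt$. The average of $\log2\zeta$ is $\log(a+r)$, and integrating in $a$ shows that $U$ averages to $2V_b$. Hence $\tilde{\mathcal E}[m_*]=E(\nu)$.

Not every positive $m$ is the projection of a positive axisymmetric $q$, so we must check that $m_*$ is still the minimiser. Let $\nu$ have finitely many atoms. A measure with $\tilde I[m]<\infty$ has an $L^2$ density $m_i(s)$ on each line $a=a_i$. The first variation at $m_*$ is

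$$v_i(s)=U+\frac\pi2m_{*i}(s)+\frac12\sum_{j\ne i}\int\frac{|a_i-a_j|\,m_{*j}(s')\,ds'}{(a_i-a_j)^2+(s-s')^2}.$$

This function is even, and by the identities above its $\varphi$-average is $2V$ on $P_i$. Abel inversion gives, almost everywhere,

$$v_i(s)=2V_i+2|s|\int_0^{|s|}\frac{\partial_\rho V}{\sqrt{s^2-\rho^2}}\,d\rho .$$

So $v_i=2V_i$ on the support of $m_{*i}$, and $v_i\ge2V_i$ elsewhere by (2.3). Every positive $m$ with depth distribution $\nu$ therefore obeys

$$\tilde{\mathcal E}[m]\ge E(\nu)+\frac14\tilde I[m-m_*].\tag{2.5}$$

**Recovering the potential:** For a point $(\rho,\eta)$ with $\eta\ge\eta_0$, let

$$p(\zeta)=\frac1{\sqrt{\rho^2+(\eta+\zeta)^2}}=\int_0^\infty e^{-t(\eta+\zeta)}J_0(t\rho)\,dt.$$

Both $p$ and its derivative are bounded on $\operatorname{Re}\zeta\ge-\eta_0/2$. We have

$$\int p\,dm_*=4(V-V_b),\qquad\Big|\int p\,d(m-m_*)\Big|^2\le\frac{\tilde I[m-m_*]}{2\eta}.\tag{2.6}$$

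The equality follows from the same Bessel identities. The inequality is Cauchy–Schwarz in $t$, together with positive definiteness of the kernel $e^{-t|a-a'|}-e^{-t(a+a')}$ on $a,a'\ge0$.

### 2.3 The AdS$_4\times$S$^7$ ground state

For $\nu=\delta_0$ the functional is $\int(\pi|s|\,m+\frac\pi4m^2)\,ds$. Its minimum is

$$m_*=2\big(2^{-1/2}-|s|\big)_+,\qquad E(\delta_0)=\frac{\pi\sqrt2}3.\tag{2.7}$$

The disk has radius $L_4^3/2$ in physical units, as found in [3]. The quantity $N^{3/2}E(\delta_0)$ is the known three-sphere free energy [14].

## 3 Half-BPS operators and monopole bubbling

### 3.1 Sphere correlators

We describe the M2-branes by the $\mathcal N=4$ U($N$) gauge theory with one adjoint and one fundamental hypermultiplet. It flows to the same fixed point as ABJM at level one [15]. Its protected Coulomb branch correlators are inner products of hemisphere wavefunctions, which depend on $\sigma\in\mathbb R^N$ and a flux $B\in\mathbb Z^N$ [10, 11]. With $w_{ij}=w_i-w_j$,

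$$w=-\frac B2+i\sigma,\qquad\tilde w=\frac B2+i\sigma,\qquad\langle\phi,\psi\rangle=\sum_B\int d^N\sigma\prod_{i<j}|w_{ij}|^2\,\bar\phi\,\psi.\tag{3.1}$$

We multiply the wavefunctions of [10] by the phase $\prod_i\Gamma(\frac12+w_i)/\Gamma(\frac12-\tilde w_i)$ and drop constant signs. The empty hemisphere is then $\psi_{g_0}$, where

$$\psi_g=\delta_{B,0}\,g(\tilde w)\prod_{i<j}\frac{\tan\pi\tilde w_{ij}}{\tilde w_{ij}},\qquad g_0=\prod_i\Gamma(\tfrac12+\tilde w_i).\tag{3.2}$$

The monopole operator of flux $(1^k,0^{N-k})$ acts as

$$D_k=\sum_{|I|=k}a_I(w)\,T^{e_I},\qquad a_I=\prod_{i\in I,\,j\notin I}\frac{w_{ij}+\frac12}{w_{ij}}.\tag{3.3}$$

Here $e_I=\sum_{i\in I}e_i$, and $T^\mu$ shifts $w$ by $\mu$ at fixed $\tilde w$. These are the commuting rational Ruijsenaars operators [16]. On one of the two arcs between the insertions, the suitably normalised scalar $\Phi$ has eigenvalues $\tilde w_i$.

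For a symmetric polynomial $f$, define $f(D)=\sum_\mu c_\mu(w)T^\mu$ by substituting $D_k$ for the $k$-th elementary symmetric polynomial. If $f$ is homogeneous of degree $J$, this is an SO(6) invariant half-BPS operator of dimension $J/2$. We take $\mathcal O_\lambda=2^{J/2}m_\lambda(D)$, so that

$$\langle\mathcal O_\lambda^\dagger\mathcal O_\lambda\rangle=2^J\,\frac{Q_\lambda[g_0]}{Q_0[g_0]},\tag{3.4}$$

$$Q_\lambda[g]=\|m_\lambda(D)\psi_g\|^2=\sum_{\mu}\int d^N\sigma\,\Big|c_\mu(w)\,g(\tilde w)\prod_{i<j}\tan\pi w_{ij}\Big|^2_{B=\mu}.\tag{3.5}$$

For $N=1$, (3.4) equals $J!$, the free field value. The normalised integrand of $Q_\lambda[g_0]$ is the probability measure that defines $\langle\cdot\rangle_\lambda$.

**The unscreened sector:** The expansion of $m_\lambda$ in elementary symmetric polynomials is unitriangular. So only fluxes $\mu$ in the convex hull of the permutations of $\lambda$ occur, and

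$$c_\lambda(w)=\prod_{i<j}\prod_{k=0}^{\lambda_{ij}-1}\frac{w_{ij}+k+\frac12}{w_{ij}+k}.$$

The fluxes that are not permutations of $\lambda$ are the bubbling sectors. Keeping only $\mu=\lambda$ and using the reflection formula for $\Gamma$,

$$Q_\lambda[g]\ge\int d^N\sigma\,|Ag|^2\big(\tfrac\lambda2+i\sigma\big),\qquad A(w)=\prod_{i<j}\frac{\Gamma(\frac12+w_{ij})^2}{\Gamma(w_{ij})\Gamma(1+w_{ij})}.\tag{3.6}$$

The rest of this section proves an upper bound of the same form.

### 3.2 Comparison with the Lieb–Liniger gas

Let $A_L(w)=\prod_{i<j}w_{ij}/(w_{ij}+\frac14)$. Call a real vector dominant if its entries are non-increasing. When $\operatorname{Re}w$ is dominant, each pair factor of $A$ and $A_L$ has modulus at most one, and

$$-\log A=\sum_{i<j}\int_0^\infty\frac{dt}t\tanh\frac t4\;e^{-tw_{ij}},\qquad-\log A_L=\sum_{i<j}\int_0^\infty\frac{dt}t\big(1-e^{-t/4}\big)e^{-tw_{ij}}.\tag{3.7}$$

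Both formulas are checked by differentiating in $w_{ij}$. At $\operatorname{Re}w_{ij}=0$ they are understood as limits.

The difference $(\tanh\frac t4-1+e^{-t/4})/t$ is non-negative. Letting $w_{ij}\to0$ shows that its integral is $\log(4/\pi)$. Since $\sum_{i\ne j}\cos t\sigma_{ij}\ge-N$,

$$|A(i\sigma)|^2=\prod_{i<j}\tanh^2\pi\sigma_{ij}\le(4/\pi)^N|A_L(i\sigma)|^2.\tag{3.8}$$

Now $|A_L|^2$ is the spectral density of the repulsive delta function Bose gas. On the chamber $\mathcal C=\{x_1>\dots>x_N\}$ define

$$g_u(w)=\sum_{P\in S_N}\frac1{A_L(Pw)}\int_{\mathcal C}u(x)\,e^{x\cdot Pw}\,d^Nx.\tag{3.9}$$

Completeness and orthogonality of the Bethe wavefunctions [17] state that $u\mapsto g_u(i\sigma)$ is unitary from $L^2(\mathcal C)$ onto the symmetric functions in $L^2\big(|A_L|^2d^N\sigma/(N!(2\pi)^N)\big)$. The inverse is

$$u(x)=\int\frac{d^N\sigma}{(2\pi)^N}\,e^{-i\sigma\cdot x}\,(A_Lg)(i\sigma),\qquad x\in\mathcal C.\tag{3.10}$$

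In particular $\|\psi_{g_u}\|^2\le8^NN!\,\|u\|^2$. For $u\in C_c^\infty(\mathcal C)$ the poles in (3.9) cancel, so $g_u$ is entire and decays rapidly in imaginary directions.

### 3.3 States of bounded support

Put $F=m_\lambda(D)$. We show that if $u\in C_c^\infty(\mathcal C)$ is supported in $\lambda\cdot x/2\le h$, then

$$\|F\psi_{g_u}\|\le2\,N!\,e^h\,\|\psi_{g_u}\|.\tag{3.11}$$

The idea is that $F$ commutes with its adjoint, so its size is controlled by its high powers. Those can be estimated far from the poles of the coefficients, where bubbling is negligible.

**An invariant domain:** Consider meromorphic functions $\psi(w,\tilde w)$ on $\tilde w-w\in\mathbb Z^N$, non-zero for finitely many fluxes. Let $\mathcal D$ consist of those with the following properties.

(a) $\psi$ is invariant under simultaneous permutations of $w$ and $\tilde w$.

(b) Its poles are simple, and lie where $w_{ij}$ and $\tilde w_{ij}$ are in $\mathbb Z+\frac12$ and have the same sign.

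(c) On $w_{ij}\in\mathbb Z$ one has $\psi(s_{ij}w,\tilde w)=\psi(w,\tilde w)$, where $s_{ij}$ is the transposition.

(d) For bounded $\operatorname{Re}w$, the function $e^{-\pi\sum_{i<j}|\operatorname{Im}w_{ij}|}\,\psi\prod_{i<j}\cos\pi w_{ij}$ decays faster than any power.

If $g$ is symmetric, entire and rapidly decaying, then $\psi_g\in\mathcal D$. Property (c) holds because $\tan\pi w_{ij}/w_{ij}$ vanishes at non-zero integers.

Each $D_k$ preserves $\mathcal D$. Property (a) is clear. The residues at $w_{ij}=0$ of the terms $I$ and $s_{ij}I$ cancel by (c). For $i\in I$ and $j\notin I$, the shift moves an allowed pole to a forbidden position only at $w_{ij}=-\frac12$, where $a_I$ vanishes. This gives (b). Property (c) is trivial at $w_{ij}=0$. At other integers it follows term by term from $a_{s_{ij}I}(s_{ij}w)=a_I(w)$. Property (d) survives division by the linear denominators, by the maximum principle.

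The conditions are symmetric in $w$ and $\tilde w$. So $\mathcal D$ is also preserved by the operators $\tilde D_k$, defined as in (3.3) but acting on $\tilde w$. These commute with all the $D_k$.

**Adjointness:** Continue $\bar\phi$ off the contour as $\phi^\sharp(w,\tilde w)=\overline{\phi(-\bar{\tilde w},-\bar w)}$, and let $\Delta(w)=\prod_{i<j}w_{ij}$. The term $I$ of $\langle\phi,D_k\psi\rangle$ has integrand

$$\Delta(w)\Delta(-\tilde w)\,a_I(w)\,\phi^\sharp(w,\tilde w)\,\psi(w+e_I,\tilde w).$$

Set $v=w+e_I$ and move the contour from $\operatorname{Re}(w+\tilde w)=0$ to $\operatorname{Re}(v+\tilde w)=0$. The product $\Delta\,a_I$ is a polynomial. By (b), the only poles that can be met are at $w_{ij}=-\frac12$ with $i\in I$, $j\notin I$. They come from $\phi^\sharp$ if $B_{ij}=0$ and from $\psi$ if $B_{ij}=1$. They are therefore simple, and $a_I$ cancels them.

Since $\Delta(w)a_I(w)=\Delta(v)a_I(-v)$, the result is the term $I$ of $\langle\tilde D_k\phi,\psi\rangle$. Thus $\tilde F=m_\lambda(\tilde D)$ is adjoint to $F$ on $\mathcal D$ and commutes with it, so $\|\tilde F\phi\|=\|F\phi\|$. It follows that

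$$\|F^n\psi\|^2=\langle\tilde FF^n\psi,F^{n-1}\psi\rangle\le\|F^{n+1}\psi\|\,\|F^{n-1}\psi\|,$$

and hence

$$\|F\psi\|\le\|\psi\|\,\limsup_{n\to\infty}\|F^n\psi\|^{1/n}.\tag{3.12}$$

**Growth of the powers:** In this paragraph $N$, $\lambda$ and $u$ are fixed. The constants $C'$ may depend on them, but not on $n$.

Each $c_\mu$ is a polynomial in finitely many quantities $1/(w_{ij}+k)$, $k\in\mathbb Z$. Its constant term is the coefficient of $z^\mu$ in $m_\lambda(z)$. So there is an $R$ such that $\sum_\mu|c_\mu(w)|\le2N!$ whenever all $|w_{ij}|\ge R$. Writing $F^n=\sum_\mu c^{(n)}_\mu T^\mu$, we get $|c^{(n)}_\mu(w)|\le(2N!)^n$ whenever every pair has $|\operatorname{Im}w_{ij}|\ge R$ or $|\operatorname{Re}w_{ij}|\ge R+n\lambda_1$.

The function $c^{(n)}_\mu\prod_{i<j}\sin\pi w_{ij}$ is entire. This follows from (b) for $F^n\psi_g$ with $g=\exp\sum_i\tilde w_i^2$. Restrict it to the line $w+z\varpi$, $z\in\mathbb C$, where $\varpi=(N,\dots,1)$.

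The values of $\operatorname{Im}z$ for which some $|\operatorname{Im}(w_{ij}+z\varpi_{ij})|<R$ have total length less than $N^2R$. So there is a rectangle around $z=0$, contained in $|\operatorname{Im}z|\le N^2R$, whose horizontal sides avoid them. Take its vertical sides far enough away that the bound above holds on the whole boundary. The maximum principle then gives, for every $w$,

$$\Big|c^{(n)}_\mu(w)\prod_{i<j}\sin\pi w_{ij}\Big|\le C'(2N!)^n\,e^{\pi\sum_{i<j}|\operatorname{Im}w_{ij}|}.\tag{3.13}$$

In $\|F^n\psi_{g_u}\|^2$ shift $\sigma$ by $i\varpi/(4N)$, which crosses no pole by (b). By Cauchy–Schwarz it suffices to bound the $L^2$ norm of $c^{(n)}_\mu g_u\prod\tan\pi w_{ij}$ on the contours $\operatorname{Im}\sigma=\pm\varpi/(4N)$.

On these contours $\operatorname{Re}w_{ij}$ stays at distance at least $1/(4N)$ from $\frac12\mathbb Z$. So (3.13) gives $|c^{(n)}_\mu\prod\tan\pi w_{ij}|\le C'(2N!)^n$, and the factors $1/A_L$ in (3.9) are bounded. Every flux that occurs satisfies $x\cdot P\mu\le n\lambda\cdot x$ on $\mathcal C$. The ordinary Plancherel theorem then bounds the $L^2$ norm of $g_u$ by $C'e^{nh}$.

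The number of fluxes grows polynomially in $n$. The $\limsup$ in (3.12) is therefore at most $2N!\,e^h$, which proves (3.11).

### 3.4 The sum over flux sectors

Let $g$ be symmetric, holomorphic for $\operatorname{Re}w_i>-\delta$ with some $\delta>0$, and rapidly decaying in imaginary directions. Define $u$ by (3.10). For dominant $\kappa$ with $\kappa_N>-2\delta$, a contour shift gives

$$\|e^{\kappa\cdot x/2}u\|^2\le Y_\kappa[g]\equiv\int d^N\sigma\,|A_Lg|^2\big(\tfrac\kappa2+i\sigma\big).\tag{3.14}$$

On $\mathcal C$, sorting a vector $\kappa$ can only increase $\kappa\cdot x$, and $\sum_i|x_i|$ is the maximum of $\epsilon\cdot x$ over dominant sign vectors $\epsilon$. So (3.14) implies that the integrals (3.9) converge absolutely for $\operatorname{Re}w_i>-\delta$. By analyticity $g_u=g$ there.

Assume $\lambda\ne0$, and let $u_\ell$ be the part of $u$ in the shell $\ell-1<\lambda\cdot x/2\le\ell$. Approximate $u_\ell$ by smooth functions compactly supported in that shell, both in $L^2$ and in the weighted $L^1$ norms just mentioned. Their transforms converge pointwise on the contours of (3.5). Fatou's lemma and (3.11) give

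$$Q_\lambda[g_{u_\ell}]^{1/2}\le b_N\,e^\ell\|u_\ell\|,\qquad b_N=2\cdot8^{N/2}(N!)^{3/2}.$$

Sum over $\ell$ with the triangle inequality. For an integer $L\ge1$, use (3.14) with $\kappa=\lambda$ when $|\ell|\le L$, with $\kappa=2\lambda$ when $\ell>L$, and with $\kappa=0$ when $\ell<-L$. The result is

$$Q_\lambda[g]^{1/2}\le e^2b_N\Big[(2L+1)\,Y_\lambda[g]^{1/2}+e^{-L}\big(Y_0[g]^{1/2}+Y_{2\lambda}[g]^{1/2}\big)\Big].\tag{3.15}$$

For $\lambda=0$ this follows directly from (3.8). The bound holds at finite $N$ and contains no bubbling coefficients. Its prefactor $b_N=e^{O(N\log N)}$ is negligible on the supergravity scale $e^{N^{3/2}}$.

## 4 Excited states: from operators to disks

We now take $N$ large and set $\nu=\nu_\lambda$ and $\zeta_i=\tilde w_i/\sqrt N$. At $\tilde w=\lambda/2+i\sigma$, Stirling's formula gives, uniformly in $\sigma$,

$$2^J|g_0|^2=\exp\Big(\frac J2\log N-\sqrt N\sum_iU(\zeta_i)+O(N)\Big).\tag{4.1}$$

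To probe the potential we insert

$$H=\exp\Big(\frac{\theta\sqrt N}2\sum_ip(\zeta_i)\Big),\qquad\theta\in\mathbb C,\quad|\theta|\le1.$$

The function $g_0H$ satisfies the assumptions of section 3.4. The next two estimates follow the usual scheme for large deviations of Coulomb gases [18].

### 4.1 The norm

**Lower bound:** In (3.6), draw the $\sigma_i$ independently. Take $\sigma_i/\sqrt N$ from the normalised restriction of $m_*$ to the line $a=\lambda_i/(2\sqrt N)$, and add to $\sigma_i$ a uniform variable on $[0,1]$. The resulting density is at most one, so its entropy is non-negative. The mean of $\sqrt N\sum_iU(\zeta_i)$ is $N^{3/2}\int U\,dm_*+O(N)$.

The pair terms in $-\log|A|^2$ are non-negative, so we may add the terms $i=j$, evaluated on two independent copies. By (3.7), the mean then becomes an integral over $t$ of non-negative quadratic forms. Using $\tanh(t/4)\le t/4$, it is at most $N^{3/2}\tilde I[m_*]/4$. Jensen's inequality gives

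$$\log\big(2^JQ_\lambda[g_0]\big)\ge\frac J2\log N-N^{3/2}E(\nu)-CN.\tag{4.2}$$

**Upper bound:** Let $\Sigma(t)=\sum_{i,j}e^{-t|\lambda_{ij}|/2}\cos t\sigma_{ij}\ge0$. Replacing each numerator $\tilde w_{ij}$ of $A_L$ by $\tilde w_{ij}+1/(4N)$ increases its modulus. Adding and subtracting the diagonal terms,

$$\begin{aligned}-\log|A_L|^2&\ge\int_0^\infty\frac{dt}t\big(e^{-t/4N}-e^{-t/4}\big)\Sigma(t)-N\log N\\&\ge\frac{1-1/N}4\int_0^\infty e^{-t/4}\,\Sigma(t)\,dt-N\log N.\end{aligned}$$

The last integral is $N^{3/2}\tilde I[m']$. Here $m'$ is the empirical measure of the $\zeta_i$, smeared in $s$ with a Cauchy distribution of width $1/(8\sqrt N)$.

Let $m$ be defined in the same way, with the Cauchy distribution conditioned on $[-1,1]$. It has depth distribution $\nu$ and satisfies $m\le(1+CN^{-1/2})m'$. The kernel of $\tilde I$ consists of delta functions and Poisson kernels, so it is pointwise non-negative. Hence

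$$-\log|A_L|^2\ge\frac{1-\varepsilon}4N^{3/2}\tilde I[m]-N\log N,\qquad\varepsilon=CN^{-1/2}.$$

The smearing moves a point by $O(N^{-1/2}\log N)$ on average, and $U$ and $p$ are Lipschitz in $s$. So the logarithm of the integrand of $2^JY_\lambda[g_0H]$ is at most

$$\frac J2\log N-N^{3/2}\Big[(1-\varepsilon)\tilde{\mathcal E}[m]-\operatorname{Re}\theta\!\int p\,dm\Big]-\varepsilon\sqrt N\sum_iU(\zeta_i)+CN\log N.$$

By (2.5) and (2.6), completing the square in $\tilde I[m-m_*]^{1/2}$, the bracket is at least

$$E(\nu)-4(V-V_b)\operatorname{Re}\theta-C|\theta|^2-C\varepsilon.$$

The remaining factor $\exp(-\varepsilon\sqrt N\sum_iU)$ integrates to at most $(C\sqrt N)^N$.

Finally, $|A_L|\le1$ shows that $Y_0$ and $Y_{2\lambda}$ are at most $e^{CN^{3/2}\log N}$. They are negligible in (3.15) once we choose $L=N^2$. We conclude that

$$\log\big(2^JQ_\lambda[g_0H]\big)\le\frac J2\log N-N^{3/2}\Big[E(\nu)-4(V-V_b)\operatorname{Re}\theta-C|\theta|^2\Big]+CN\log N.\tag{4.3}$$

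At $\theta=0$ the bounds (4.2) and (4.3) agree up to $O(N\log N)$. Applying them to $\lambda$ and to the empty diagram, and using (2.7), proves (1.4).

The same formula holds for the orthogonal basis obtained from the $m_\lambda$ by Gram–Schmidt in lexicographic order. Subtracting earlier monomials leaves $c_\lambda$, and hence (3.6), unchanged. Orthogonalisation can only lower the norm.

### 4.2 The potential and the mass

Let $X=\frac1N\sum_ip(\zeta_i)-4(V-V_b)$. It is a random variable on the union of all flux sectors. By (3.5), $\langle|H|^2\rangle_\lambda=Q_\lambda[g_0H]/Q_\lambda[g_0]$. So (4.2) and (4.3) give

$$\Big\langle e^{N^{3/2}\operatorname{Re}(\theta X)}\Big\rangle_\lambda\le e^{CN^{3/2}|\theta|^2+CN\log N}.\tag{4.4}$$

Apply Jensen's inequality with $|\theta|=N^{-1/4}\sqrt{\log N}$, choosing the phase so that $\theta\langle X\rangle_\lambda\ge0$. This gives $|\langle X\rangle_\lambda|\le CN^{-1/4}\sqrt{\log N}$, which is (1.5).

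By Markov's inequality, (4.4) also shows that any fixed deviation of $X$ from zero has probability exponentially small in $N^{3/2}$. The potential is therefore sharply defined in the state.

**Relation to local operators:** The left hand side of (1.5) equals

$$\frac1{4N}\int_0^\infty dt\,e^{-t\eta}J_0(t\rho)\,\big\langle\operatorname{Tr}e^{-t\Phi/\sqrt N}\big\rangle_\lambda.$$

The weight in (3.5) decays like $e^{-\pi\sum_i|\sigma_i|}$ up to powers. So $\langle\operatorname{Tr}e^{-t\Phi}\rangle_\lambda$ is analytic in $|\operatorname{Im}t|<\pi$, and it is determined by the three-point functions $\langle\mathcal O_\lambda^\dagger\,\mathcal O_\lambda\operatorname{Tr}\Phi^k\rangle$. Our limit theorem concerns the resummed quantity (1.5). We do not claim that the limit commutes with the expansion in powers of $\Phi$.

**The mass:** The first term needs no limit. Every flux in (3.5) has $\sum_i\mu_i=J$ and the weight is even in $\sigma$, so $\langle\operatorname{Tr}\Phi\rangle_\lambda=J/2$. In physical units this is the dipole coefficient $P=\pi^3\ell_p^9J/64$, from which [3] obtained $M_4=J/(2L_4)$.

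## 5 Superstar-like singular configurations

Let measures $\nu_n$ with finitely many atoms converge weakly to an arbitrary probability measure $\nu$ on $[0,K]$. We claim that

$$E(\nu_n)\to E(\nu),\qquad q_{\nu_n}\to q_\nu\ \text{ weakly}.\tag{5.1}$$

To see this, smear $q_\nu$ over horizontal disks of radius $\delta$. This does not increase $I$, by convexity. It changes $\int V_b\,dq$ by at most $\delta$, because $|\partial_\rho V_b|\le1$ for $a\ge0$. The interaction between two such disks is a bounded, uniformly continuous function of their separation.

Now move the charge vertically, using couplings of $\nu$ and $\nu_n$ whose mean displacement tends to zero. This produces competitors with $\limsup E(\nu_n)\le E(\nu)+2\delta$. On the other hand, the $q_{\nu_n}$ lie in a fixed compact set by section 2.1. Lower semicontinuity and uniqueness of the minimiser give (5.1).

Our estimates are uniform in the diagram. So whenever $\nu_\lambda\to\nu$, equation (1.4) holds with $E(\nu)$ and error $o(N^{3/2})$, and the left hand side of (1.5) converges to the potential of $q_\nu$.

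### 5.1 The AdS$_4\times$S$^7$ superstar

Write the charge parameter of the superstar as $q_4/L_4=2\cos\gamma$, with $\gamma$ imaginary when $q_4>2L_4$. Let $\xi$ be the radial coordinate in units of $L_4$, and set $f=\xi^2+2\xi\cos\gamma+1$ and $\alpha=\sqrt2\cos\gamma$. In our units the embedding of [3] reads

$$\rho=\sqrt{f/2}\,\sin2\vartheta,\qquad a=\frac{(\xi+\cos\gamma)\cos2\vartheta+\cos\gamma}{\sqrt2},\qquad\dot V=\sqrt2\,\xi\sin^2\vartheta.$$

Laplace's equation, with $V'-V_b'\to0$ at infinity, gives

$$V'=\log\cos^2\vartheta+\lim_{\Lambda\to\infty}\Big[\log(\sqrt2\Lambda)-\int_\xi^\Lambda\frac{\xi'\,d\xi'}{f(\xi')}\Big].$$

Up to scale, $e^{V'}$ is the square of the coordinate $x$ used for this solution in [3], as the slope of the line charge requires.

**Charge density:** The surface $\xi=0$ is the spheroid $\rho^2=2(a/\alpha)(1-a/\alpha)$. Inside it $\dot V=0$, and continuity of the field gives

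$$V'=\log\frac a\alpha+\frac12\log2+\gamma\cot\gamma.\tag{5.2}$$

The density of $q$ is thus $-V''/\pi=1/(\pi a)$. The difference between this $V$ and (1.1) is harmonic, with gradient vanishing at infinity, so it is constant. The configuration is therefore admissible, and by section 2.1 it equals $q_\nu$ for

$$d\nu=\frac2\alpha\Big(1-\frac a\alpha\Big)da,\qquad0\le a\le\alpha.$$

**The dual operators:** This $\nu$ is the limit shape of the parabolic diagrams

$$\lambda_i=\Big\lfloor N_5\big(1-\sqrt{i/N}\big)\Big\rfloor,\qquad N_5=2\alpha\sqrt N=\sqrt{2N}\,\frac{q_4}{L_4}.\tag{5.3}$$

They have $J\simeq NN_5/3$, and the value of $N_5$ agrees with the flux in [3]. Any sequence of operators $\mathcal O_\lambda$ with this limit shape and $\lambda_1=O(\sqrt N)$ reproduces the superstar potential through (1.5).

Changing $\alpha$ only stretches $q_\nu$ vertically. Differentiating (1.3) and using (5.2),

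$$\frac{dE}{d\alpha}=-\frac2\alpha\int aV'\,d\nu=\frac59-\frac13\log2-\frac23\gamma\cot\gamma.$$

Integrating from the vacuum value (2.7) gives

$$E=\frac{2\sqrt2}3\,\gamma\sin\gamma+\Big(\frac{11}9-\frac13\log2\Big)\alpha.$$

The norm of the superstar operators is therefore

$$\log\langle\mathcal O_\lambda^\dagger\mathcal O_\lambda\rangle=\frac J2\log(2N)-\frac{11}6J+\frac{\sqrt2}3\big(\pi-2\gamma\sin\gamma\big)N^{3/2}+o(N^{3/2}),\qquad\cos\gamma=\frac{N_5}{\sqrt{8N}}.\tag{5.4}$$

### 5.2 General limit shapes

It remains to show that $q_\nu$ is admissible for every $\nu$. By (5.1) it has compact support, and the potentials of the $q_{\nu_n}$ converge to its potential in $L^1_{\rm loc}$. So (2.3) holds almost everywhere. It then holds everywhere off the axis, where $V$ is superharmonic and equals the limit of its averages over small balls. This is condition 1.

For condition 2, let $\tilde q$ be the image of $q_\nu$ under $\rho\mapsto\rho/k$, with $k$ a positive integer. It has finite energy and the same depth distribution. Minimality of $q_\nu$ gives

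$$\int\big[V(\rho/k,\eta)-V(\rho,\eta)\big]\,dq_\nu\ge0.$$

The integrand is non-positive by condition 1, so it vanishes $q_\nu$-almost everywhere for every $k$. This is condition 2.

Admissible configurations, regular or superstar-like, are thus in one-to-one correspondence with the limit shapes $\nu$. The conductor is the support of the minimiser of (1.3). Each configuration is a limit of regular ones, and its potential is recovered through (1.5) from the operators $\mathcal O_\lambda$ with $\nu_\lambda\to\nu$.
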